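# A direct proof of the threshold theorem for a damage–inflammation chemotaxis model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gambino, Gargano, Rizzo and Sciacca proved that a partially parabolic model of tissue damage is pointwise uniformly persistent when its reproduction number exceeds one, and that damage dies out otherwise. Their persistence proof constructs a compact global attractor and then applies two compactness arguments. We replace this by a scalar inequality $V'\ge(\lambda/2-CV^\theta)V$ for a weighted mass $V$. We prove the full threshold theorem, including existence of solutions and decay rates, using only standard estimates for the Neumann heat equation. The proof also gives a logarithmic bound on the time after which the lower bounds hold.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded connected domain of class $C^{2+\eta_0}$, $0<\eta_0<1$. Consider

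$$
\begin{aligned}
h_t&=\sigma(1-h-d)+\rho d-\alpha mh,\\
d_t&=\alpha mh-\eta d,\\
m_t&=\Delta m-\chi_0\nabla\cdot(\phi(c)m\nabla c)+f(c)-m,\\
c_t&=D_c\Delta c+rd-\mu c,
\end{aligned}\tag{1}
$$

with $\partial_{\mathbf n}m=\partial_{\mathbf n}c=0$ on $\partial\Omega$. Here

$$
\eta=\delta+\rho,\qquad f(c)=\frac c{1+c},\qquad \phi(c)=\frac{\kappa^2}{(\kappa+c)^2}.
$$

The sensitivity $\chi_0\ge0$ is arbitrary, and all other parameters are positive.

Fix $n+2<p<\infty$. Write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and similarly for other exponents. Set

$$
E=\{v\in W^{2-2/p,p}(\Omega):\partial_{\mathbf n}v=0\},\qquad \mathcal X=L^\infty(\Omega)^2\times E^2 .
$$

For a compact time interval $I$, let

$$
\mathbb W(I)=W^{1,p}(I;L^p)\cap L^p(I;W^{2,p})\cap C(I;E),
$$

and let $[v]_I$ be the sum of the three norms.

A state $U=(h,d,m,c)\in\mathcal X$ is *admissible* if its components are nonnegative and $h+d\le1$. A *solution* is admissible at each $t\ge0$, satisfies (1) almost everywhere, and has $h,d\in C^1([0,T];L^\infty)$ and $m,c\in\mathbb W([0,T])$ for all $T$. This is the setting of [1].

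A constant is *structural* if it depends only on the parameters and on $p,n,\Omega$. Put

$$
\mathcal R_D=\frac{\alpha r}{\eta\mu},\qquad \beta=\min\{\sigma,\rho\},\qquad \Lambda=\max\{\eta,1,\mu\},\qquad N_0=\int_\Omega(d+m+c)(0).
$$

Let $\lambda$ be the unique root in $(-\min\{\eta,1,\mu\},\infty)$ of

$$
(\lambda+\eta)(\lambda+1)(\lambda+\mu)=\alpha r. \tag{2}
$$

It has the sign of $\mathcal R_D-1$.

**Theorem.** *Every admissible initial state generates a unique solution.*

**(a) Pointwise uniform persistence.** *Let $\mathcal R_D>1$. There are structural constants $\varepsilon,C>0$ such that every solution with $N_0>0$ satisfies*

$$
\operatorname*{ess\,inf}_\Omega d(t)\ge\varepsilon,\qquad \min_{\overline\Omega}m(t)\ge\varepsilon,\qquad \min_{\overline\Omega}c(t)\ge\varepsilon
\qquad\text{for }t\ge C(1+|\log N_0|).
$$

*Moreover, $\limsup_{t\to\infty}\|m(t)\|_\infty$ has a structural upper bound, and for every upper bound $M$ of this quantity,*

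$$
\frac{\beta}{\beta+\alpha M}\le\liminf_{t\to\infty}\operatorname*{ess\,inf}_\Omega h(t)\le\limsup_{t\to\infty}\operatorname*{ess\,sup}_\Omega h(t)\le1-\varepsilon. \tag{3}
$$

**(b) Extinction.** *Let $\mathcal R_D\le1$ and $\|U(0)\|_{\mathcal X}\le R$. Then*

$$
\|U(t)-(1,0,0,0)\|_{\mathcal X}\le C_R
\begin{cases}
e^{-\min\{\sigma,|\lambda|\}t},&\mathcal R_D<1,\ \sigma\ne|\lambda|,\\
(1+t)e^{-\sigma t},&\mathcal R_D<1,\ \sigma=|\lambda|,\\
(1+t)^{-1},&\mathcal R_D=1.
\end{cases}
$$

### Previous results

Apart from the bound on the waiting time, the theorem is due to Gambino, Gargano, Rizzo and Sciacca [1, §§3–5]. Part (a) is their main result, stated there with $M$ equal to their absorbing constant $K_{\rm abs}$. Theirs is the only proof I know of. Persistence for chemotaxis systems with logistic growth, which have no nondiffusing components, is studied in [4, 6, 9].

After establishing existence and an absorbing set, the proof of (a) in [1] uses:

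1. continuous dependence on the data;
2. uniform weak persistence;
3. higher integrability and a contraction estimate for the tissue equations;
4. asymptotic compactness and a global attractor;
5. the weak-to-strong persistence argument of [8];
6. a second compactness argument, on complete trajectories, for the individual masses;
7. heat-kernel positivity and an $L^\infty$ bound on $\Delta c$, for the pointwise bounds.

### What is new

- **Steps 1–6 are replaced by the direct computation in Section 4.** The mass cannot decay faster than $e^{-\Lambda t}$, so its present value controls its past. This bounds the memory of the nondiffusing tissue by a small power of the present mass.
- **No $L^\infty$ bound on $\Delta c$ is needed.** An exponential barrier cancels the divergence of the chemotactic drift.
- **One smoothing lemma replaces the semigroup estimates.** It gives the absorbing bound, the lower bound for the heat flow, and decay in the strong norm. In [1] these use, respectively, a nonlinear recurrence, heat-kernel theory, and an iteration through Lebesgue exponents.
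- **The result is quantitative.** All constants can be computed from the parameters, the constants in (F1)–(F2) below, and the Poincaré constant of $\Omega$. The waiting time has optimal order as $N_0\to0$.

From [1] I keep the fixed-point map, the weighted mass, inequality (8), the delayed estimate in Lemma 3 (used there only when $\mathcal R_D=1$), and the order $c\to m\to d$ of the pointwise bounds. Accepting a small power in order to close a differential inequality is in the spirit of the local-in-time Harnack inequality of [3]. The barrier is a variant of the Hopf–Cole substitution, and absorption with a time weight is a classical device. No result of [1] is assumed.

## 2. Standard facts

Unless stated otherwise, $C$ and $k$ denote positive structural constants that may change from line to line.

**(F1) Maximal regularity** ([5, Theorem 2.1] or [7, Ch. IV], with the trace embedding [2, Theorem III.4.10.2]). Let $D,T>0$, $\omega\ge0$, $g\in L^p((0,T)\times\Omega)$ and $v_0\in E$. The Neumann problem $v_t-D\Delta v+\omega v=g$, $v(0)=v_0$, has a unique solution in $\mathbb W([0,T])$, and

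$$
[v]_{[0,t]}\le C_{D,\omega,T}\big(\|v_0\|_E+\|g\|_{L^p((0,t)\times\Omega)}\big),\qquad 0<t\le T.
$$

Uniformity in $t$ follows by replacing $g$ with zero after time $t$.

**(F2) Interpolation.** For every sufficiently small $\theta\in(0,1)$,

$$
\|v\|_{C^1(\overline\Omega)}\le C\|v\|_E^{1-\theta}\|v\|_1^\theta\qquad(v\in E).
$$

Indeed, $E\hookrightarrow C^{1+\gamma}(\overline\Omega)$ with $\gamma=1-(n+2)/p$. Extension and mollification at scale $\ell\le1$ give $\|v\|_{C^1}\le C(\ell^\gamma\|v\|_E+\ell^{-n-1}\|v\|_1)$. Optimizing gives $\theta=\gamma/(n+1+\gamma)$, and smaller exponents follow from $\|v\|_1\le C\|v\|_E$.

**We fix such a $\theta$ with $\theta\Lambda<\beta$.**

For a nonnegative $c\in\mathbb W(I)$, write

$$
b=\chi_0\phi(c)\nabla c,\qquad L_cv=v_t-\Delta v+\nabla\cdot(bv)+v.
$$

The third equation of (1) is $L_cm=f(c)$. We have $b\cdot\mathbf n=0$ and $\nabla\cdot b=\chi_0(\phi'(c)|\nabla c|^2+\phi(c)\Delta c)$. Hence, with $q(t)=C(1+\|b(t)\|_\infty+\|\nabla\cdot b(t)\|_p)$,

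$$
\|\nabla\cdot(bv)+v\|_p\le q(t)\|v\|_{C^1},\qquad
\|b\|_{L^\infty(I\times\Omega)}+\|q\|_{L^p(I)}\le C', \tag{4}
$$

where $C'$ depends on bounds for $[c]_I$ and the length of $I$.

**(F3) Comparison.** Let $v\in\mathbb W(I)$ be initially nonnegative. If $L_cv\ge0$, or if $v_t-D\Delta v+\omega v\ge0$, then $v\ge0$.

To see this, test with $v_-=\max\{-v,0\}$. This gives $\frac{d}{dt}\|v_-\|_2^2\le\frac12\|b\|_\infty^2\|v_-\|_2^2$, with $b=0$ in the second case. Gronwall's inequality gives $v_-=0$.

Existence and uniqueness are proved in Section 7 from these facts alone. Until then, $U$ is a given solution.

## 3. Smoothing and the absorbing bound

**Lemma 1.** *Let $D\in\{1,D_c\}$. Suppose that $v\in\mathbb W([t-2,t])$ satisfies*

$$
\|(v_t-D\Delta v)(s)\|_p\le q(s)\|v(s)\|_{C^1}+G\quad\text{for a.e. }s,
$$

*where $G\ge0$ is constant, $q\ge0$ and $\|q\|_{L^p(t-2,t)}\le Q$. Then*

$$
[v]_{[t-1,t]}\le C_Q\Big(G+\sup_{[t-2,t]}\|v\|_1\Big).
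$$

*Proof.* Take $t=2$. Put $j=1/\theta$, $u(s)=s^jv(s)$ and $B=\sup_{[0,2]}\|v\|_1$. Since $j(1-\theta)=j-1$, (F2) gives

$$
s^{j-1}\|v(s)\|_{C^1}\le C\|u(s)\|_E^{1-\theta}B^\theta .
$$

Now $u(0)=0$ and $u_s-D\Delta u=s^j(v_s-D\Delta v)+js^{j-1}v$. By (F1),

$$
[u]_{[0,2]}\le C_Q\big(G+[u]_{[0,2]}^{1-\theta}B^\theta\big).
$$

Young's inequality gives $[u]_{[0,2]}\le C_Q(G+B)$. Finally, $v=s^{-j}u$ on $[1,2]$. ∎

The masses $X=\int_\Omega d$, $Y=\int_\Omega m$ and $Z=\int_\Omega c$ satisfy

$$
X'=\alpha\int_\Omega mh-\eta X,\qquad Y'=\int_\Omega f(c)-Y,\qquad Z'=rX-\mu Z. \tag{5}
$$

Since $d\le1$ and $f\le1$, we have $Y+Z\le C$ for $t\ge C\log(2+N_0)$.

Apply Lemma 1 to $c$, with $q$ constant and the bounded source $rd$. This bounds $c$ on unit time intervals. By (4), Lemma 1 then applies to $m$, with the bounded source $f(c)$. We obtain a time $t_0\le C\log(2+N_0)$ such that

$$
[m]_{[t,t+1]}+[c]_{[t,t+1]}\le C\qquad(t\ge t_0). \tag{6}
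$$

In particular, $\limsup_{t\to\infty}\|m(t)\|_\infty$ has a structural bound.

## 4. The weighted mass

Put $a_1=\alpha/(\lambda+1)$, $a_2=(\lambda+\eta)/r$ and

$$
V=X+a_1Y+a_2Z .
$$

Both weights are positive. By their definition and (2),

$$
ra_2-\eta=\lambda,\qquad \alpha-a_1=\lambda a_1,\qquad a_1-\mu a_2=\lambda a_2 .
$$

Thus (5) gives the identity

$$
V'=\lambda V-\alpha\int_\Omega m(1-h)-a_1\int_\Omega\frac{c^2}{1+c}. \tag{7}
$$

We need two elementary observations. First, since $d\ge0$ and $1-h-d\ge0$,

$$
h_t\ge\beta(1-h)-\alpha mh . \tag{8}
$$

Scalar comparison proves the first inequality in (3). Together with (6), it also gives $h\ge k$ for $t\ge t_0+1$.

Second, (5) shows that

$$
e^{\Lambda t}X,\quad e^{\Lambda t}Y,\quad e^{\Lambda t}Z,\quad e^{\Lambda t}V\quad\text{are nondecreasing.} \tag{9}
$$

The next lemma is the main step.

**Lemma 2.** *If $\lambda>0$ and $N_0>0$, then $V(t)\ge k$ for $t\ge C(1+|\log N_0|)$.*

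*Proof.* By (6) and (F2),

$$
\|m(t)\|_\infty+\|c(t)\|_\infty\le CV(t)^\theta\qquad(t\ge t_0).
$$

By (8), $(1-h)_t\le-\beta(1-h)+\alpha m$. By (9), $V(s)\le e^{\Lambda(t-s)}V(t)$ for $s\le t$. Since $\theta\Lambda<\beta$, it follows that

$$
\begin{aligned}
\|1-h(t)\|_\infty&\le e^{-\beta(t-t_0)}+CV(t)^\theta\int_{t_0}^te^{-(\beta-\theta\Lambda)(t-s)}\,ds\\
&\le e^{-\beta(t-t_0)}+CV(t)^\theta .
\end{aligned}
$$

The two integral terms in (7) total at most $C(\|1-h\|_\infty+\|c\|_\infty)V$. Hence there are a time $t_1=t_0+C$ and a structural constant $C_1$ such that

$$
\boxed{\,V'\ge\big(\tfrac\lambda2-C_1V^\theta\big)V\qquad(t\ge t_1).\,}
$$

In particular, $V'\ge\lambda V/4$ whenever $t\ge t_1$ and $V\le\varepsilon_0:=(\lambda/(4C_1))^{1/\theta}$. Therefore

$$
V(t)\ge\min\{\varepsilon_0,\ V(t_1)e^{\lambda(t-t_1)/4}\}\qquad(t\ge t_1).
$$

The claim follows because $V(t_1)\ge kN_0e^{-\Lambda t_1}$ by (9), and $t_1\le C\log(2+N_0)$. ∎

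**Lemma 3.** *For any value of $\lambda$, we have $Z(t+2)\ge kV(t)$ for $t\ge t_0+1$.*

*Proof.* For $s\in[t,t+1]$, the bound $h\ge k$, (5) and (9) give $X'(s)+\eta X(s)\ge kY(t)$. Integrating,

$$
X(t+1)\ge k\big(X(t)+Y(t)\big).
$$

In the same way, $Z'+\mu Z=rX$ gives $Z(t+2)\ge k\big(X(t+1)+Z(t+1)\big)$. Finally, $Z(t+1)\ge e^{-\Lambda}Z(t)$. ∎

## 5. Pointwise bounds: proof of (a)

Let $\mathcal R_D>1$ and $N_0>0$. By Lemmas 2 and 3, $Z(t)\ge k$ for $t\ge t_2$, where $t_0+1\le t_2\le C(1+|\log N_0|)$.

**The bound for $c$.** Fix $t\ge t_2$ and set

$$
v(s)=e^{sD_c\Delta}c(t)-Z(t)/|\Omega|.
$$

This solution of the Neumann heat equation has mean zero and satisfies $\|v(s)\|_1\le2Z(t)$. Lemma 1 gives $\|v(2)\|_2\le CZ(t)$. Since $\Omega$ is connected, Poincaré's inequality gives $\|v(s)\|_2\le Ce^{-ks}Z(t)$ for $s\ge2$. Lemma 1 again gives $\|v(s)\|_\infty\le Ce^{-ks}Z(t)$ for $s\ge4$.

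Choose a structural $\tau\ge4$ for which the last bound is at most $Z(t)/(2|\Omega|)$. Since $rd\ge0$, (F3) yields

$$
c(t+\tau)\ge e^{-\mu\tau}e^{\tau D_c\Delta}c(t)\ge\frac{e^{-\mu\tau}}{2|\Omega|}Z(t)\ge k .
$$

Consequently $f(c)\ge f_0$ from time $t_2+\tau$ on, with $f_0>0$ structural.

**The bound for $m$.** Take any unit interval after $t_2+\tau$ and translate it to $0\le s\le1$. Solve

$$
\psi_s-\Delta\psi=\nabla\cdot b,\qquad \partial_{\mathbf n}\psi=0,\qquad\psi(0)=0 .
$$

By (4), (6) and (F1), $[\psi]_{[0,1]}\le C$. Thus $\psi$, $\nabla\psi$ and $b$ are bounded by structural constants.

The function $y=se^{-\psi}$ belongs to $\mathbb W([0,1])$ and vanishes at $s=0$. In $L_cy$ the terms containing $\nabla\cdot b$ cancel:

$$
L_cy=e^{-\psi}\Big(1+s\big(1-|\nabla\psi|^2-b\cdot\nabla\psi\big)\Big)\le C_2,
$$

with $C_2>0$ structural. Hence $L_c(m-f_0y/C_2)\ge0$. By (F3), at the end of the interval,

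$$
m\ge f_0e^{-\psi(1)}/C_2\ge k .
$$

So $m\ge k$ from time $t_2+\tau+1$ on.

**The bounds for $d$ and $h$.** Now $m,h\ge k$, so $d_t\ge k-\eta d$. Therefore $d\ge k$ from time $t_2+\tau+2$ on. Let $\varepsilon$ be the least of the lower bounds for $c$, $m$ and $d$. The last inequality in (3) follows from $h\le1-d$. ∎

By (7), $V(t)\le CN_0e^{\lambda t}$. A waiting time of order $|\log N_0|$ is therefore necessary as $N_0\to0$.

## 6. Extinction: proof of (b)

In this section constants may also depend on $R$. Then $t_0\le C$, and the finite-time bound (10) below extends (6) to all $t\ge0$. Put

$$
w(t)=e^{\lambda t}\ \text{ if }\lambda<0,\qquad w(t)=(1+t)^{-1}\ \text{ if }\lambda=0.
$$

**Decay of the mass.** We claim that $V\le Cw$. For $\lambda<0$ this is immediate from (7). For $\lambda=0$, $V$ is nonincreasing, so Lemma 3 gives $Z(t)\ge kV(t-2)\ge kV(t)$ for $t\ge t_0+3$. For these times, (7), the boundedness of $c$ and Cauchy–Schwarz give

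$$
V'\le-k\int_\Omega c^2\le-kZ^2\le-kV^2.
$$

Integration proves the claim.

**Decay of the norms.** Both weights satisfy $w(s)\le Cw(t)$ for $|s-t|\le2$. Since $\lambda>-\eta$, they also satisfy

$$
e^{-\eta t}+\int_0^te^{-\eta(t-s)}w(s)\,ds\le Cw(t).
$$

Fix $T>0$ and put $S=1+\sup_{[0,T]}\|c(t)\|_\infty/w(t)<\infty$. On $[0,T]$ we obtain in turn, with constants independent of $T$:

- $\|m\|_E\le CSw$, by Lemma 1, (4) and $f(c)\le c$;
- $\|d\|_\infty\le CSw$, by integrating $d_t\le\alpha m-\eta d$;
- $\|c\|_E\le CSw$, by Lemma 1 with source $rd$.

For $t\le2$, use (6) in place of Lemma 1. Now (F2) and $\|c\|_1\le Cw$ give $S\le1+CS^{1-\theta}$. Hence $S\le C$, and since $T$ is arbitrary,

$$
\|d(t)\|_\infty+\|m(t)\|_E+\|c(t)\|_E\le Cw(t)\qquad(t\ge0).
$$

Finally, $z=1-h-d$ solves $z_t=\delta d-\sigma z$. Therefore

$$
\|1-h(t)\|_\infty\le Cw(t)+e^{-\sigma t}+C\int_0^te^{-\sigma(t-s)}w(s)\,ds .
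$$

Estimating the integral gives the three rates in (b). ∎

## 7. Existence and uniqueness

Fix any $T>0$ and an admissible initial state with $\|U(0)\|_{\mathcal X}\le R$. Constants here may depend on $T$ and $R$. We construct the solution on all of $[0,T]$ at once and show that

$$
[m]_{[0,T]}+[c]_{[0,T]}\le C_{T,R}. \tag{10}
$$

**The linear equation.** Statement (F1) also holds for $L_cv=g$, with a constant depending on a bound for $[c]_{[0,T]}$. Indeed, given $\tilde v\in C([0,T];E)$, solve

$$
v_t-\Delta v=g-\nabla\cdot(b\tilde v)-\tilde v,\qquad v(0)=v_0 .
$$

By (F1) and (4),

$$
[v]_{[0,t]}^p\le C\Big(\|v_0\|_E^p+\|g\|^p_{L^p((0,t)\times\Omega)}+\int_0^tq(s)^p\|\tilde v(s)\|_E^p\,ds\Big).
$$

Differences satisfy the same inequality with only the last term. Since $q^p$ is integrable, Picard iteration converges to a unique fixed point. Gronwall's inequality gives the estimate.

**The coupled system.** Given a continuous $\tilde m\ge0$ on $[0,T]\times\overline\Omega$, solve three linear problems in turn, with the prescribed initial values.

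First solve

$$
h_t=-\alpha\tilde mh+\rho d+\sigma z,\qquad d_t=\alpha\tilde mh-\eta d,\qquad z_t=\delta d-\sigma z \tag{11}
$$

in $L^\infty(\Omega)^3$, with $z(0)=1-h(0)-d(0)$. The matrix of this system has nonnegative off-diagonal entries and zero column sums. At each $x$, its propagator therefore preserves nonnegativity and the sum of the components, and does not increase the $\ell^1$ norm. In particular, $h,d,z\ge0$ and $h+d+z=1$.

Next solve $c_t-D_c\Delta c+\mu c=rd$, and then $L_cm=f(c)$. By (F3), $c,m\ge0$. Since $d\le1$ and $f\le1$, the linear estimates give (10) independently of $\tilde m$. Solutions of (1) correspond exactly to fixed points of the map $\tilde m\mapsto m$.

For two inputs, Duhamel's formula for (11), followed by (F1), gives

$$
[c_1-c_2]_{[0,t]}\le C\sup_{[0,t]}\|d_1-d_2\|_\infty\le C\int_0^t\|\tilde m_1-\tilde m_2\|_\infty\,ds .
$$

Also,

$$
L_{c_1}(m_1-m_2)=f(c_1)-f(c_2)-\nabla\cdot\big((b_1-b_2)m_2\big).
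$$

The functions $f,\phi,\phi'$ are bounded and Lipschitz on $[0,\infty)$. By (10), $m_2$, $\nabla m_2$ and $\nabla c_i$ are bounded, and $\Delta c_i$ is bounded in $L^p((0,T)\times\Omega)$. So the right side has $L^p((0,t)\times\Omega)$ norm at most $C[c_1-c_2]_{[0,t]}$. Consequently

$$
\|m_1(t)-m_2(t)\|_\infty\le C\int_0^t\|\tilde m_1-\tilde m_2\|_\infty\,ds .
$$

The $j$-th iterate of the map thus has Lipschitz constant at most $(CT)^j/j!$ in the supremum norm, and the map has exactly one fixed point. Since $T$ is arbitrary, the solution is global and unique. This completes the proof of the theorem. ∎
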